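# Sharp global error estimates for the alternate Lagrangian scheme: a τ log log(1/τ) law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almi, Morandotti and Solombrino introduced three alternate Lagrangian schemes for spatially inhomogeneous evolutionary games. For the variational scheme associated with reversible Markov chains, they proved convergence for short times and for initial labels bounded away from the boundary of the simplex. We remove both restrictions and find the sharp rate. The error is $O(\tau\log\log(1/\tau))$ in $W_\infty$, on every finite time interval and for every compactly supported initial datum. It is $O(\tau)$ in $W_p$ under a doubly logarithmic moment condition. The double logarithm occurs for every fixed chain and every boundary datum, and we compute its coefficient.

## 1. Setting and results

### 1.1 The model and the schemes

Let $U$ be a compact metric space. Give $Y=\mathbb R^d\times\mathcal P(U)$ the distance induced by $\|(x,\lambda)\|=|x|+\|\lambda\|_{\rm BL}$, where BL is the bounded Lipschitz norm. We consider

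$$\partial_t\Psi_t+\operatorname{div}(b_{\Psi_t}\Psi_t)=0,\qquad \Psi_0=\widehat\Psi,\qquad b_\Psi=(v_\Psi,\mathcal T_\Psi),\tag{1}$$

under the hypotheses of [1, §2]:

- $b_\Psi(z)$ is Lipschitz in $(z,\Psi)$, with respect to $\|\cdot\|$ and $W_1$, when $z$ and $\operatorname{spt}\Psi$ lie in a fixed ball.
- $\|b_\Psi(z)\|\le C\big(1+\|z\|+\int\|z'\|\,d\Psi(z')\big)$.
- $\mathcal T_\Psi(x,\lambda)$ has total mass zero, and $\mathcal T_\Psi(x,\lambda)+c_R\lambda\ge0$ when $\|(x,\lambda)\|\le R$.

For compactly supported $\widehat\Psi$, equation (1) has a unique solution [2]. It is $\Psi_t=(Z_t)_\#\widehat\Psi$, where $\dot Z_t=b_{\Psi_t}(Z_t)$ and $Z_0(z)=z$. The trajectories starting in $\operatorname{spt}\widehat\Psi$ are uniformly bounded on $[0,T]$.

Let $\tau=T/k$. Starting from $(x^0,\lambda^0)=z$, the scheme of [1] defines functions of $z$ by

$$\begin{aligned}
\lambda^{m+1}&=\mathcal S_\tau(x^m,\lambda^m,\Psi^m), & \Psi^m&=(x^m,\lambda^m)_\#\widehat\Psi,\\
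x^{m+1}&=x^m+\tau v_{\widetilde\Psi^{m+1}}(x^m,\lambda^{m+1}), & \widetilde\Psi^{m+1}&=(x^m,\lambda^{m+1})_\#\widehat\Psi .
\end{aligned}$$

Let $Z^\tau_t$ be the piecewise affine interpolant of $(x^m,\lambda^m)$, and put $\Psi^\tau_t=(Z_t^\tau)_\#\widehat\Psi$. There are three choices of label update.

**(E) Explicit step.** $\mathcal S_\tau=\lambda+\tau\mathcal T_\Psi(x,\lambda)$.

**(H) Hellinger step.** Here $\mathcal T_\Psi(x,\lambda)=(\pi-\langle\pi,\lambda\rangle)\lambda$, where $\pi=\iint\Pi(x,\cdot,x',a')\,d\lambda'(a')\,d\Psi(x',\lambda')$ for a locally Lipschitz payoff $\Pi$ of linear growth. The update minimizes $-\frac14\langle\pi,\mu\rangle+\frac1{2\tau}\mathrm{HS}^2(\mu,\lambda)$ over $\mu\in\mathcal P(U)$, where HS is the spherical Hellinger distance.

**(M) Markov step.** Here $U$ has $n\ge2$ points, so $\mathcal P(U)$ is the simplex $\Delta\subset\mathbb R^n$, with relative interior $\Delta^\circ$. We take $\mathcal T_\Psi(x,\lambda)=Q(x,\Psi)\lambda$, where $Q$ is locally Lipschitz with linear growth. Each $Q=Q(x,\Psi)$ has nonnegative off-diagonal entries and zero column sums, and there is exactly one $\sigma\in\Delta^\circ$ with

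$$w_{ij}:=Q_{ij}\sigma_j=Q_{ji}\sigma_i\qquad(i\ne j).$$

These are the hypotheses of [1, §5]. Individual rates may vanish for some $(x,\Psi)$ and not for others.

Write $u_i=\rho_i/\sigma_i$, and let $\theta(a,a')=(a-a')/(\log a-\log a')$ be the logarithmic mean. Define

$$\operatorname{Ent}(\rho)=\sum_i\rho_i\log u_i,\qquad \langle K(\rho)y,y\rangle=\sum_{i<j}w_{ij}\theta(u_i,u_j)(y_i-y_j)^2 .$$

Let $G(\rho)$ be the inverse of $K(\rho)$ on vectors of zero sum. Its Riemannian distance $\mathsf d$ on $\Delta^\circ$ extends continuously to $\Delta\times\Delta$ (Maas [3]; see also Mielke [4]). The update is

$$\mathcal S_\tau=J\lambda:=\operatorname*{argmin}_{\mu\in\Delta}\Big\{\operatorname{Ent}(\mu)+\frac{\mathsf d^2(\lambda,\mu)}{2\tau}\Big\}.\tag{2}$$

Both Ent and $\mathsf d$ depend on $Q(x,\Psi)$, so they change from step to step.

### 1.2 Previous results

Statement numbers for [1] refer to its arXiv version. Theorems 3.3 and 4.5 there prove $W_1$-convergence for (E) and (H). Theorem 5.12 proves it for (M) on a short time interval, provided $\min_i\lambda_i$ is bounded away from zero on $\operatorname{spt}\widehat\Psi$. The consistency errors obtained are of order $\tau$, $\tau$ and $\tau^{1/4}$, respectively. Gronwall's lemma turns these into convergence rates, which we regard as known.

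For a fixed energy and distance generating an EVI gradient flow, Muratori and Savaré [5] prove global convergence of minimizing movements, with order $1/2$ for data of finite slope. This does not cover the changing structure in (M), and boundary points of $\Delta$ have infinite slope. Rancati, Maas and Locatello [6, Theorem C.5] prove that one step from a positive datum has a unique positive minimizer. Harnack inequalities for the JKO scheme on the torus are due to Lee [7] and Coudreuse [8].

### 1.3 New results

**Theorem 1.** Let $T>0$ and let $\widehat\Psi$ have compact support. There is $C$ such that the following hold for all sufficiently small $\tau=T/k$.

(a) For (M) and every $p\in[1,\infty]$,

$$\sup_{t\le T}W_p(\Psi^\tau_t,\Psi_t)\le C\tau\,\Big\|1+\log\log\frac{e}{\max\{\tau,\min_i\lambda_i\}}\Big\|_{L^p(\widehat\Psi)} .$$

In particular, the $W_\infty$ error is always $O(\tau\log\log(1/\tau))$. The $W_p$ error is $O(\tau)$ whenever $\log\log(e/\min_i\lambda_i)\in L^p(\widehat\Psi)$.

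(b) For (E) and (H), $\sup_{t\le T}W_\infty(\Psi_t^\tau,\Psi_t)\le C\tau$.

Part (a) is the main result. Part (b) is a routine by-product of the same stability argument. None of the schemes can have order better than one in general, since for $v_\Psi(x,\lambda)=x$ the position update is Euler's method for $\dot x=x$.

The double logarithm is also sharp. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$.

**Theorem 2.** Fix an irreducible reversible $Q$, a point $\lambda\in\Delta\setminus\Delta^\circ$, and $T>0$. Put

$$\xi=\sum_{i:\lambda_i=0}\ \sum_{j:\lambda_j>0}Q_{ij}\lambda_j(e_i-e_j).$$

Then, with $\tau=T/k$,

$$\lim_{k\to\infty}\frac{J^k\lambda-e^{TQ}\lambda}{\tau\log\log(1/\tau)}=-\frac14\,e^{TQ}\xi\neq0 .$$

Taking $v=0$, $Q$ constant and $\widehat\Psi=\delta_{(0,\lambda)}$ shows that the rate in Theorem 1(a) is attained for every $p$. The coefficient $1/4$ agrees with a formal calculation based on the modified energy of Halmos and Hanin [9]. Our proof does not use that expansion.

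Both theorems rest on a one-step estimate that telescopes. For $\kappa\in(0,1)$, let $\mathcal Q_\kappa$ be the class of reversible generators for which $\sigma_i\ge\kappa$, $w_{ij}\le1/\kappa$, and the graph $\{w_{ij}\ge\kappa\}$ is connected. On $\mathbb R^n$, $|\cdot|$ denotes the $\ell^1$ norm. Define

$$F_\tau(\lambda)=\sum_i\log\log\frac{e}{\max\{\lambda_i,\tau^{3n}\}}\ \ge 0 .$$

This function does not depend on $Q$.

**Theorem 3.** There are $C,\tau_0>0$, depending only on $n$ and $\kappa$, such that for all $Q\in\mathcal Q_\kappa$, $\tau\le\tau_0$ and $\lambda\in\Delta$,

$$|J\lambda-\lambda-\tau Q\lambda|\le C\tau\big(F_\tau(\lambda)-F_\tau(J\lambda)+C\tau\big).$$

Section 3 shows that one step from any datum produces a Harnack inequality. Section 4 analyses steps whose datum already satisfies a weak Harnack inequality. Section 5 shows that every other step lowers $F_\tau$ by a fixed amount.

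## 2. Preliminaries

In Sections 2–5, $Q\in\mathcal Q_\kappa$. The constants $c,C>0$, and the required smallness of $\tau$, depend only on $n$ and $\kappa$. We write

$$L=\log(1/\tau),\qquad w_{ii}=0,\qquad q_{ij}=w_{ij}/\sigma_i,\qquad\Lambda_i=\log(e/\rho_i)\ge1 .$$

For every $\rho\in\Delta$ we have $1\le\max_iu_i\le1/\kappa$ and $(Q\rho)_i=\sum_jw_{ij}(u_j-u_i)$.

The mean $\theta(a,a')=\int_0^1a^{1-t}(a')^t\,dt$ is symmetric, increasing, concave and 1-homogeneous, and it is at most $\max\{a,a'\}$. With $\ell=\log(a'/a)$,

$$\theta=a\,\frac{e^\ell-1}{\ell},\qquad\partial_1\theta=\frac{e^\ell-1-\ell}{\ell^2}=\int_0^1(1-t)e^{t\ell}dt .\tag{3}$$

Thus $\partial_1\theta$ increases with $\ell$, and $a\,\partial_1\theta\le\theta/\ell$ when $\ell>0$. Euler's identity gives $a\,\partial_1\theta\le\theta$ for all $\ell$. Abbreviating $\theta_{ij}=\theta(u_i,u_j)$, we also have

$$\theta_{ij}\le\kappa^{-1}\theta(\rho_i,e)\le C/\Lambda_i .\tag{4}$$

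The Hamiltonian $\mathcal H(\rho,y)=\frac12\langle K(\rho)y,y\rangle$ is concave and 1-homogeneous in $\rho$. Hence the Lagrangian

$$\mathcal L(\rho,\dot\rho)=\tfrac12\langle G(\rho)\dot\rho,\dot\rho\rangle=\sup_y\{\langle y,\dot\rho\rangle-\mathcal H(\rho,y)\}$$

is jointly convex. Moreover $\mathcal L\ge c|\dot\rho|^2$. For interior endpoints, $\mathsf d^2/(2\tau)$ is the infimum of $\int_0^\tau\mathcal L$ over curves in $\Delta^\circ$ joining them.

Consequently $\mathsf d^2$ is convex. Since Ent is strictly convex, the minimizer (2) is unique and continuous in $\lambda$. For interior endpoints, $\mathsf d$ is an infimum of continuous functions of $Q$, and for other endpoints it is a limit of such infima. So $\mathsf d$ is Borel in $Q$, the minimizer is Borel in $(Q,\lambda)$, and scheme (M) is well defined.

## 3. One step from an arbitrary datum

**Proposition 4.** Let $\beta=6\cdot2^n$. For $\lambda\in\Delta$, put $u^0_i=\lambda_i/\sigma_i$ and $\bar u_i=(J\lambda)_i/\sigma_i$. Then for all $i,j$:

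1. $\bar u_i\ge\tau^n$;
2. $\max\{u_i^0,\ \tau q_{ij}u_j^0,\ \tau q_{ij}\bar u_j\}\le L^\beta\bar u_i$;
3. $|J\lambda-\lambda|\le C\tau$.

*Proof.* By continuity we may assume $\lambda\in\Delta^\circ$.

**Step 0: a barrier.** Geodesics of discrete transport metrics can touch the boundary even when their endpoints are interior [10], so we regularize. Let $V(\rho)=\varepsilon\sum_i\sigma_iu_i^{-2}$, and minimize

$$\operatorname{Ent}(\rho(\tau))+\int_0^\tau(\mathcal L+V)\,ds$$

over $H^1$ curves in $\Delta^\circ$ with $\rho(0)=\lambda$.

For fixed $\varepsilon$, a bound on the cost bounds $\int\dot u_i^2$ and $\int u_i^{-2}$, hence also $\int|\dot u_i|/u_i$. Curves of bounded cost therefore stay in a compact subset of $\Delta^\circ$. The direct method gives a minimizer, which is smooth and satisfies Hamilton's equations and the transversality condition. The momentum is defined up to a time-dependent multiple of $(1,\dots,1)$, which we choose so that

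$$\begin{aligned}
\dot u_i&=\sum_jq_{ij}\theta_{ij}(y_i-y_j),\\
\dot y_i&=-\frac12\sum_jq_{ij}\,\partial_1\theta(u_i,u_j)(y_i-y_j)^2-2\varepsilon u_i^{-3},\qquad y_i(\tau)=\log\frac1{\kappa u_i(\tau)} .
\end{aligned}\tag{5}$$

Each $y_i$ is positive and nonincreasing.

Testing with fixed interior curves shows that the minimum tends to the minimum in (2) as $\varepsilon\to0$. Hence $\int V\to0$ and $\rho(\tau)\to J\lambda$. It suffices to prove the proposition with $\rho(\tau)$ in place of $J\lambda$, assuming $\int_0^\tau V\le\tau^{2n}$. From now on $\bar u=u(\tau)$.

**Step 1: large momenta carry negligible energy.** We use a Moser-type test function. Put $\gamma=L/2$ and $y_*=e^{4n}\gamma$. Let $f(y)=(y/y_*)^\gamma$ on $[0,y_*]$, continued by its tangent line beyond $y_*$. Then $f$ is convex and $C^1$, and

$$f(y)\le(y/y_*)^\gamma,\qquad yf'(y)\le\gamma f(y),\qquad f'\le e^{-4n}.$$

Set $N(s)=\sum_i\rho_if(y_i)$. By the terminal condition in (5),

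$$N(\tau)\le\kappa^{-1}\sup_{y\ge0}e^{-y}(y/y_*)^\gamma\le\kappa^{-1}\tau^{2n}.$$

Label each unordered pair so that $P=y_i-y_j\ge0$, and put $\alpha=u_i\partial_1\theta(u_i,u_j)/\theta_{ij}\in(0,1)$. Equations (5) and Euler's identity give $\dot N\ge\sum_{\rm pairs}w_{ij}D_{ij}-2V$, where

$$D_{ij}=\theta_{ij}P\Big[f(y_i)-f(y_j)-\frac P2\big(\alpha f'(y_i)+(1-\alpha)f'(y_j)\big)\Big].$$

By convexity and $f(0)=0$, the difference $f(y_i)-f(y_j)$ is at least $Pf'(y_j)$ and at least $Pf(y_i)/y_i$.

Call a pair *high* if $y_i\ge4y_*$. For such a pair $f(y_i)/y_i\ge\frac34f'(y_i)$, so

$$D_{ij}\ge\tfrac14e^{-4n}\theta_{ij}P^2 .$$

For any other pair we use

$$D_{ij}\ge\tfrac12\theta_{ij}P^2\,\frac{f(y_i)}{y_i}\,(1-\alpha\gamma).$$

If $u_j\ge e^\gamma u_i$, then $\alpha\le1/\gamma$, so $D_{ij}\ge0$. Otherwise $\theta_{ij}\le\tau^{-1/2}u_i$. Since $P\le y_i<4y_*$, we then get $D_{ij}\ge-CL^2\tau^{-1/2}u_if(y_i)$.

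With $\mathcal E_{\rm hi}=\sum_{\rm high}w_{ij}\theta_{ij}P^2$, we have shown

$$\dot N+CL^2\tau^{-1/2}N\ge c\,\mathcal E_{\rm hi}-2V .$$

The integrating factor lies between $1$ and $2$ on $[0,\tau]$, and $N(0)\ge0$. Therefore $\int_0^\tau\mathcal E_{\rm hi}\le C\tau^{2n}$.

On the remaining pairs $P\le CL$. Taking $r=C(\mathcal E_{\rm hi}^{1/2}+\mathcal E_{\rm hi}+V)$, we obtain $\int_0^\tau r\le C\tau^n$ and

$$|\dot u_i|\le CL\Big(u_i+\sum_jq_{ij}u_j\Big)+r,\qquad u_i|\dot y_i|\le CL^2\Big(u_i+\sum_jq_{ij}u_j\Big)+r .\tag{6}$$

**Step 2: an envelope.** Define

$$\Gamma_i=\max\Big\{\bar u_{i_m}\prod_{l<m}\big(\tau Lq_{i_li_{l+1}}\big):\ m\ge0,\ i_0=i,\ i_1,\dots,i_m\text{ arbitrary}\Big\}.$$

Since $\tau Lq_{ij}<1$, the maximum is attained on a simple path. By the definition and by connectivity,

$$\Gamma_i=\max\Big\{\bar u_i,\ \max_j\tau Lq_{ij}\Gamma_j\Big\},\qquad\Gamma_i\ge(\kappa\tau L)^{n-1}\ge\tau^{n-1}.\tag{7}$$

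By (6) and (7), the function $\chi(s)=\max_iu_i(s)/\Gamma_i$ satisfies

$$\chi(s)\le1+\int_s^\tau(C\tau^{-1}\chi+\tau^{1-n}r).$$

Gronwall's lemma gives $\chi\le C$. Thus

$$u_i\le C\Gamma_i,\qquad|\dot u_i|\le C\Gamma_i/\tau+r,\qquad u_i|\dot y_i|\le CL\Gamma_i/\tau+r .\tag{8}$$

**Step 3: the Harnack inequality.** We claim that

$$\Gamma_i\le L^{\beta-6}\bar u_i\qquad\text{for all }i.\tag{9}$$

Assertions 1 and 2 follow at once from (7), (8) and (9).

Let $R_0=1$ and $R_{m+1}=L^6R_m^2$, so that $R_n=L^{\beta-6}$. The $n$ ratios $\Gamma_k/\bar u_k$ miss one of the $n+1$ intervals $(R_m,R_{m+1}]$, $0\le m\le n$. Denote this interval by $(R,R']$. Call $k$ *regular* if $\Gamma_k\le R\bar u_k$. Every other site has $\Gamma_k>R'\bar u_k$.

Put $h=\tau/(RL^2)$ and $I=[\tau-h,\tau]$. A regular site has $\bar u_k\ge\tau^{n-1}L^{-\beta}$, so $\int r\le C\tau L^\beta\bar u_k$. Integrating (8) therefore gives

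$$|u_k-\bar u_k|\le\bar u_k/2,\qquad|y_k-y_k(\tau)|\le1\qquad\text{on }I,\text{ for regular }k.\tag{10}$$

Suppose (9) fails. Then irregular sites exist. Choose one, $i$, for which $\Gamma_i$ is largest. By (7) there is $j$ with $\Gamma_i=\tau Lq_{ij}\Gamma_j<\Gamma_j$, and $j$ must be regular.

Every irregular $k$ has $\bar u_k<\mu_0:=\Gamma_i/R'$. By pigeonhole, choose $\mu\in[\mu_0,e^{2n}\mu_0]$ so that no $\bar u_k$ lies in $(\mu,e^2\mu]$. The set $S=\{k:\bar u_k\le\mu\}$ contains all irregular sites.

The ratio $X=\bar u_j/\mu$ satisfies $e^{-2n}R'\Gamma_j/(R\Gamma_i)\le X\le\kappa^{-1}R'\tau^{1-n}$. Hence

$$X\ge cL^6,\qquad hq_{ij}X\ge cL^3,\qquad\log X\le CL .\tag{11}$$

In particular $j\notin S$.

Let $k\in S$, $l\notin S$ and $s\in I$. Then (10), the monotonicity of $y_k$, and the gap above $\mu$ give

$$y_k(s)-y_l(s)\ge y_k(s)-y_l(\tau)-1\ge\log(\bar u_l/\bar u_k)-1\ge1 .\tag{12}$$

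By (5), the mass $\sum_{k\in S}\rho_k$ is therefore nondecreasing on $I$. Its final value is at most $\mu$. So on $I$ we have $u_i\le\mu/\kappa$ and $u_j/u_i\ge\kappa X/2$. By (3) and (11), $\partial_1\theta(u_i,u_j)\ge cX/L^2$ there.

Put $\zeta=y_i-y_j(\tau)-1$. By (12), $1\le\zeta\le y_i-y_j$ on $I$. Equation (5) now yields

$$\frac d{ds}\frac1\zeta=-\frac{\dot y_i}{\zeta^2}\ge\frac{c\,q_{ij}X}{L^2}.$$

Integrating over $I$ and using (11) gives $1\ge cL$. This is false for small $\tau$, which proves (9).

**Step 4: the displacement.** The quantity $\mathcal H-V$ is conserved along (5). By assertion 1,

$$2\mathcal H|_{s=\tau}=\sum_{i<j}w_{ij}(\bar u_i-\bar u_j)\log(\bar u_i/\bar u_j)\le CL.$$

Thus $\int_0^\tau\mathcal H\le C\tau L$. Since $|\dot u|\le C\sqrt{\mathcal H}$, we get $|u(s)-\bar u|\le C\tau\sqrt L$ for all $s$. To prove assertion 3, it suffices to show that $\int_0^\tau w_{ij}\theta_{ij}|y_i-y_j|\le C\tau$ for each pair.

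If $\min\{\bar u_i,\bar u_j\}\le\sqrt\tau$, then $\theta_{ij}\le C/L$ throughout, by (4). Cauchy–Schwarz bounds the integral by $(C\tau/L)^{1/2}(C\tau L)^{1/2}\le C\tau$.

Otherwise $u_i$ and $u_j$ stay within a factor $2$ of their final values. Since $u_k|\dot y_k|\le C(\mathcal H+V)$, both $y_i$ and $y_j$ vary by at most $C\sqrt\tau L\le1$. Therefore

$$\theta_{ij}|y_i-y_j|\le2\theta(\bar u_i,\bar u_j)\big(|\log(\bar u_i/\bar u_j)|+2\big)\le C.\qquad\square$$

## 4. One step from a datum satisfying a Harnack inequality

Put $\ell_{ij}=\log(u_j/u_i)$ and $a_i=\sum_jq_{ij}u_j/u_i$. Define the smooth functions

$$A(\ell,\nu)=\frac{e^\ell-1}{\ell}(\ell+\nu),\qquad B(\ell,\nu)=\frac{e^\ell-1-\ell}{2\ell^2}(\ell+\nu)^2 .$$

For all real $\ell$ and $\nu$,

$$|A-e^\ell|\le\tfrac18e^\ell+Ce^{21|\nu|},\qquad|B-\tfrac12e^\ell|\le\tfrac18e^\ell+|\ell|+Ce^{21|\nu|}.\tag{13}$$

To check this, consider three ranges.

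- If $\ell\ge20(1+|\nu|)$, then $Ae^{-\ell}$ and $2Be^{-\ell}$ are within $1/8$ of $1$.
- If $\ell\le-20(1+|\nu|)$, then $|A|\le2$ and $0\le B\le|\ell|$.
- In between, $|A|$, $B$ and $e^\ell$ are all at most $Ce^{21|\nu|}$.

For $g:[0,\tau]\to\mathbb R^n$, write $\|g\|=\max_{i,s}|g_i(s)|$.

**Proposition 5.** Let $\eta=1/(400n)$ and $e\le M\le\tau^{-\eta}$. Suppose that $\lambda\in\Delta$ satisfies

$$\tau q_{ij}u^0_j\le Mu^0_i\qquad\text{for all }i,j.\tag{14}$$

Then there are $C^1$ curves $\rho:[0,\tau]\to\Delta^\circ$ and $g:[0,\tau]\to\mathbb R^n$ with $\rho(0)=\lambda$, $\rho(\tau)=J\lambda$ and $\rho_i\ge\tau^{3n}$, such that

$$\dot\rho=Q\rho-\sum_{i,j}w_{ij}\theta_{ij}\,g_i\,(e_i-e_j),\tag{15}$$

$$g_i(s)=\int_s^\tau\sum_jq_{ij}(A-B)(\ell_{ij},g_j-g_i)\,ds'.\tag{16}$$

Moreover, with $\mathcal D=\int_0^\tau\sum_i(a_i/\Lambda_i)\,ds$,

$$\|g\|\le C\log M,\qquad|g_i|\le C\Lambda_i\mathcal D,\qquad\mathcal D\le2\big(F_\tau(\lambda)-F_\tau(J\lambda)\big)+C\tau .\tag{17}$$

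*Proof.* By (14) and connectivity, $u_i^0\ge(\kappa\tau/M)^{n-1}\ge\tau^{2n}$.

**Existence.** Let $g$ be continuous with $\|g\|\le L/100$, and solve (15) starting from $\lambda$. In logarithmic variables the equation is

$$\frac d{ds}\log u_i=\sum_jq_{ij}A(\ell_{ij},g_j-g_i).$$

For small $\tau$,

$$e^{42\|g\|}\le1+42\|g\|\tau^{-0.42}\le\omega:=1+\tau^{-1/2}\|g\|,$$

and $\tau\omega\le\tau+\sqrt\tau L$ is small. By (13),

$$\tfrac78a_i-C\omega\le\frac d{ds}\log u_i\le2a_i+C\omega .\tag{18}$$

The lower bound gives $u_i(s')\ge u_i(s)/2$ for $s\le s'$. Mass is conserved, so the solution exists on $[0,\tau]$ and satisfies $\rho_i\ge\lambda_i/2\ge\tau^{3n}$. In particular $\Lambda_i\le CL$ and $|\ell_{ij}|\le CL$.

Let $q$ be the nonnegative matrix $(q_{ij})$. The upper bound in (18) gives $u(\tau)\le2e^{2\tau q}u^0$ componentwise. In the exponential series, we bound the terms of degree below $2n$ using $\tau qu^0\le nMu^0$. The $i$th component of the remainder is at most $C\tau^{2n}\le Cu_i^0$. Hence $u(\tau)\le CM^{2n}u^0$, and the lower bound in (18) yields

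$$\int_0^\tau a_i\le3n\log M+C .$$

Let $\hat g$ be the right side of (16). By (13),

$$|\hat g_i(s)|\le\int_s^\tau a_i+C\int_0^\tau\max_j|\ell_{ij}|+C\tau\omega .\tag{19}$$

Thus $\|\hat g\|\le3n\log M+C\le L/100$.

All these solutions $\rho$ lie in one compact subset of $\Delta^\circ$. So $g\mapsto\hat g$ is continuous and has equi-Lipschitz image. Schauder's theorem gives a fixed point, and it satisfies the first bound in (17).

**Optimality.** Put $y_i=-g_i-\log u_i$. Equations (15) and (16) become $\dot\rho=\partial_y\mathcal H$ and $\dot y=-\partial_\rho\mathcal H$, with $y(\tau)=-\log u(\tau)$.

Let $\rho'$ be any interior curve starting at $\lambda$. Concavity and homogeneity give $\mathcal H(\rho',y)\le\langle\partial_\rho\mathcal H(\rho,y),\rho'\rangle$. Hence

$$\mathcal L(\rho',\dot\rho')\ge\langle y,\dot\rho'\rangle-\mathcal H(\rho',y)\ge\frac d{ds}\langle y,\rho'\rangle .$$

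It follows that

$$\operatorname{Ent}(\rho'(\tau))+\int_0^\tau\mathcal L(\rho',\dot\rho')\ge\sum_i\rho_i'(\tau)\log\frac{\rho'_i(\tau)}{\rho_i(\tau)}-\langle y(0),\lambda\rangle\ge-\langle y(0),\lambda\rangle,$$

with equality for $\rho'=\rho$. Since $\Delta^\circ$ is dense in $\Delta$, we conclude that $\rho(\tau)=J\lambda$.

**Estimates.** Let $\Lambda_*=\max_i\Lambda_i$. Follow a path in $\{w_{ij}\ge\kappa\}$ from a site of least mass to a site with $u\ge1$. If $\min\rho<\kappa$, some edge of this path has $u_j/u_i\ge(\kappa/\min\rho)^{1/n}$. If $\min\rho\ge\kappa$, any edge of the graph satisfies this in one orientation. Thus $\max_ia_i\ge ce^{\Lambda_*/n}\ge c\Lambda_*^2$, and

$$1+\max_{i,j}|\ell_{ij}|\le C\Lambda_*\le C\sum_ia_i/\Lambda_i .$$

For $s\le s'$ we also have $\Lambda_i(s')\le\Lambda_i(s)+\log2\le2\Lambda_i(s)$. So (19) gives

$$|g_i(s)|\le2\Lambda_i(s)\mathcal D+C\mathcal D+C\sqrt\tau\,\|g\| .$$

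Taking the maximum and absorbing the last term shows $\|g\|\le CL\mathcal D$. Substituting this back gives $|g_i|\le C\Lambda_i\mathcal D$.

Finally, the truncation in $F_\tau$ is inactive along $\rho$. By (18),

$$F_\tau(\lambda)-F_\tau(J\lambda)=\int_0^\tau\sum_i\frac1{\Lambda_i}\frac{d}{ds}\log u_i\ge\tfrac78\mathcal D-C\tau-C\sqrt\tau L\mathcal D\ge\tfrac12\mathcal D-C\tau.\qquad\square$$

## 5. Proof of Theorem 3

Suppose first that (14) holds with $M=\tau^{-\eta}$. By (4), (15) and (17), $|\dot\rho-Q\rho|\le C\mathcal D$. Duhamel's formula gives $|J\lambda-e^{\tau Q}\lambda|\le C\tau\mathcal D$. Since $|e^{\tau Q}\lambda-\lambda-\tau Q\lambda|\le C\tau^2$, the last bound in (17) finishes this case.

Otherwise $u_i^0<\tau^\eta\,\tau q_{ij}u_j^0$ for some $i,j$. Write $\bar\lambda=J\lambda$. Proposition 4 gives

$$\max\{\lambda_i,\tau^{3n}\}\le\tau^{\eta/2}\bar\lambda_i,\qquad\log(e/\bar\lambda_i)\le2nL .$$

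So the $i$th term of $F_\tau$ decreases by at least $c_0=\log(1+\eta/(4n))$.

Now consider any other index $k$.

- If $\lambda_k\ge\sqrt\tau$, then $\bar\lambda_k\ge(1-C\sqrt\tau)\lambda_k$ by Proposition 4(3). The $k$th term increases by at most $C\sqrt\tau$.
- If $\lambda_k<\sqrt\tau$, the inner logarithm in the $k$th term is at least $L/2$. By Proposition 4(1) and (2), it increases by at most $\beta\log L$. The term increases by at most $2\beta(\log L)/L$.

Hence $F_\tau(\lambda)-F_\tau(J\lambda)\ge c_0/2$ for small $\tau$. On the other hand, $|J\lambda-\lambda-\tau Q\lambda|\le C\tau$ by Proposition 4(3). This proves the theorem. $\square$

## 6. Proof of Theorem 1

Constants may now depend on the model, on $T$ and on $\operatorname{spt}\widehat\Psi$. For small $\tau$, the discrete labels lie in $\mathcal P(U)$ and all discrete trajectories lie in a fixed ball [1, Lemmas 3.1, 4.2, 5.7].

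**Stability.** Define the following functions of the initial point $z\in\operatorname{spt}\widehat\Psi$:

$$\delta_m=\|\lambda^{m+1}-\lambda^m-\tau\mathcal T_{\Psi^m}(x^m,\lambda^m)\|_{\rm BL},\qquad\delta=\sum_{m<k}\delta_m,\qquad E_m=\|Z^\tau_{m\tau}-Z_{m\tau}\| .$$

An overline denotes integration against $\widehat\Psi$. We have $\|\lambda^{m+1}-\lambda^m\|_{\rm BL}\le C\tau+\delta_m$, and hence $W_1(\widetilde\Psi^{m+1},\Psi^m)\le C\tau+\overline{\delta_m}$. Since $v$ is Lipschitz,

$$\|Z^\tau_{(m+1)\tau}-Z^\tau_{m\tau}-\tau b_{\Psi^m}(Z^\tau_{m\tau})\|\le C(\tau^2+\delta_m+\overline{\delta_m}).$$

The exact solution satisfies the corresponding estimate with right side $C\tau^2$, because $t\mapsto b_{\Psi_t}(Z_t)$ is uniformly Lipschitz. Also $W_1(\Psi^m,\Psi_{m\tau})\le\overline{E_m}$. Therefore

$$E_{m+1}\le E_m+C\tau(E_m+\overline{E_m})+C(\tau^2+\delta_m+\overline{\delta_m}).$$

Integrating and applying the discrete Gronwall lemma gives $\overline{E_m}\le C(\tau+\overline\delta)$. A second, pointwise application gives $E_m\le C(\tau+\delta+\overline\delta)$. Interpolation adds at most $C\tau$. Using the coupling $(Z^\tau_t,Z_t)_\#\widehat\Psi$, we obtain

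$$\sup_{t\le T}W_p(\Psi_t^\tau,\Psi_t)\le C\big(\tau+\|\delta\|_{L^p(\widehat\Psi)}\big).\tag{20}$$

**Part (b).** For (E), $\delta=0$. For (H), Proposition 4.3 of [1] states that, on bounded sets,

$$\mathrm{HS}(\lambda^{m+1},\lambda^m)\le C\tau,\qquad\|\lambda^{m+1}-\lambda^m-\tau\mathcal T_{\Psi^m}(x^m,\lambda^{m+1})\|_{\rm BL}\le C\tau^2(1+\tau).$$

Since the BL distance is at most $2\,\mathrm{HS}$ and $\mathcal T$ is Lipschitz, $\delta_m\le C\tau^2$. Now apply (20).

**Part (a).** The matrices $Q(x,\Psi)$, with $x$ and $\operatorname{spt}\Psi$ in a fixed closed ball, form a compact family. Each has a connected graph, since otherwise $\sigma$ could be rescaled on one component, contradicting its uniqueness.

Thus $\sigma$ is the unique invariant probability vector, and it depends continuously on $Q$. The maximum over spanning trees of the least weight $w_{ij}$ is also continuous and positive. By compactness, the family lies in a single class $\mathcal Q_\kappa$.

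Since $F_\tau$ is nonnegative and independent of $Q$, Theorem 3 telescopes along each trajectory:

$$\delta(x,\lambda)\le C\tau\big(F_\tau(\lambda)+CT\big)\le C\tau\Big(1+\log\log\frac e{\max\{\tau,\min_i\lambda_i\}}\Big).$$

The last step uses $\max\{\lambda_i,\tau^{3n}\}\ge\max\{\lambda_i,\tau\}^{3n}$. Now apply (20). $\square$

## 7. Proof of Theorem 2

Constants may depend on $Q$, $\lambda$ and $T$. Let $S_0=\{i:\lambda_i=0\}$. Irreducibility gives $\sum_{i\in S_0}\xi_i>0$, so $e^{TQ}\xi\ne0$.

Put $\lambda^m=J^m\lambda$, $t_m=m\tau$ and $r_m=\lambda^{m+1}-e^{\tau Q}\lambda^m$. Then

$$\lambda^m-e^{t_mQ}\lambda=\sum_{l<m}e^{(t_m-t_{l+1})Q}r_l .\tag{21}$$

The matrices $e^{tQ}$ are $\ell^1$ contractions. By Theorem 3, for $m'\le m''\le k$,

$$\sum_{m'\le m<m''}|r_m|\le C\tau\big(F_\tau(\lambda^{m'})-F_\tau(\lambda^{m''})+C\big).\tag{22}$$

In particular,

$$|\lambda^m-e^{t_mQ}\lambda|\le C\tau\log L\qquad(m\le k).\tag{23}$$

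Let $t_*=\exp(-(\log L)^2)$. We split the sum (21) at $m_1=\lceil\tau^{-1/2}\rceil$ and $m_2=\lceil t_*/\tau\rceil$.

**Early steps.** For $i\in S_0$, (23) gives $\lambda_i^{m_1}\le C\sqrt\tau$. So the $i$th term of $F_\tau$ equals $\log L+O(1)$ both at $\lambda$ and at $\lambda^{m_1}$. The other terms are $O(1)$. By (22), the steps $m<m_1$ contribute $O(\tau)$.

**Late steps.** Irreducibility gives $(e^{tQ}\lambda)_i\ge ct^{n-1}$ for $t\le1$. By (23), $\lambda_i^{m_2}\ge ct_*^{n-1}$ for all $i$, so $F_\tau(\lambda^{m_2})=O(\log\log L)$. By (22), the steps $m\ge m_2$ contribute $O(\tau\log\log L)=o(\tau\log L)$.

**Middle steps.** Let $m_1\le m<m_2$ and $t=t_m\in[\sqrt\tau,t_*]$. All estimates below are uniform in $m$. Note that $t_*L^C\to0$ for each fixed $C$, and that $\log L=o(\log(1/t))$.

Proposition 4(2), applied to the preceding step, shows that $\lambda^m$ satisfies (14) with $M=L^\beta$. Let $\rho$, $g$ and $\mathcal D_m$ be given by Proposition 5. By (17),

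$$\|g\|\le C\log L,\qquad\sum_{m_1\le m<m_2}\mathcal D_m\le C\log L.$$

Hence $|\dot\rho|\le C\log L$. Together with (23), this gives

$$\rho(s)=\lambda+tQ\lambda+o(t)\qquad(0\le s\le\tau).\tag{24}$$

By (15),

$$r_m=-\sum_{i,j}\int_0^\tau w_{ij}\theta_{ij}\,g_i\,e^{(\tau-s)Q}(e_i-e_j)\,ds .$$

There are three kinds of ordered pairs with $w_{ij}>0$.

*Pairs with $i\notin S_0$.* Here $a_i\le C$, so (13) and (16) give $|g_i|\le\tau L^C$. Summed over the middle steps, these pairs contribute $O(\tau t_*L^C)=o(\tau)$.

*Pairs with $i,j\in S_0$.* Here $\theta_{ij}\le Ct$ by (24), and $|g_i|\le CL\mathcal D_m$. These pairs contribute $O(\tau t_*L\log L)=o(\tau)$ in total.

*Pairs with $i\in S_0$ and $j\notin S_0$.* Here $(Q\lambda)_i>0$, so $\rho_i=(1+o(1))\,t\,(Q\lambda)_i$. It follows that

$$w_{ij}\theta_{ij}=(1+o(1))\frac{Q_{ij}\lambda_j}{\log(1/t)} .$$

We evaluate $g_i$ from (16). For $l\in S_0$, the ratio $u_l/u_i$ is bounded, so by (13) the corresponding summand is $O(L^C)=o(1/t)$. For $l\notin S_0$, we have $\ell_{il}=\log(1/t)+O(1)$ and $g_l-g_i=o(\ell_{il})$. The definitions of $A$ and $B$ then give $A-B=(\frac12+o(1))u_l/u_i$. Moreover,

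$$\sum_{l\notin S_0}q_{il}\frac{u_l}{u_i}=\sum_{l\notin S_0}\frac{Q_{il}\rho_l}{\rho_i}=\frac{1+o(1)}t .$$

Therefore $g_i(s)=(1+o(1))(\tau-s)/(2t)$. The pairs of the third kind thus contribute to $r_m$ the vector

$$-\frac{\tau^2}{4\,t_m\log(1/t_m)}\,(\xi+o(1)).$$

Finally, $e^{(T-t_{m+1})Q}=e^{TQ}+o(1)$ on the middle steps. Comparison with an integral gives

$$\sum_{m_1\le m<m_2}\frac\tau{t_m\log(1/t_m)}=\log\frac L2-2\log\log L+o(1)=(1+o(1))\log L .$$

Inserting these estimates in (21) yields

$$\lambda^k-e^{TQ}\lambda=-\tfrac14\,\tau\log L\,\big(e^{TQ}\xi+o(1)\big).\qquad\square$$
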